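\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem*{mainthm}{Theorem~\ref{thm:main}}
\newtheorem*{detectthm}{Theorem~\ref{thm:detect}}

\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\ww}{\mathbf{w}}
\newcommand{\zz}{\mathbf{z}}

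\title[Upsilon, overtwisted disks, and right-veering open books]{On the Upsilon invariant of fibered links, overtwisted disks, and right-veering open books}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that if the Upsilon invariant of a fibered link $L$ in a closed three-manifold attains its minimal possible slope at $t\in[0,1)$, then every overtwisted disk in the supported contact structure meets $L$ in at least $\lfloor 2/t\rfloor$ points. This bound is sharp for knots in $S^3$. We also prove that the link Floer complex of a fibered link determines, for each component of the binding separately, whether the monodromy is right-veering at that component. These results extend theorems of He--Hubbard--Truong, Truong, and Baldwin--Ni--Sivek on fibered knots.
\end{abstract}

\maketitle

\section{Introduction}

A fibered link $L=L_1\cup\dots\cup L_\ell$ in a closed, connected, oriented three-manifold $Y$ is the binding of an open book $(S,\phi)$. The Giroux correspondence makes $L$ a transverse link in a contact structure $\xi_L$, and Honda, Kazez and Mati\'c \cite{HKM07} showed that $\phi$ is right-veering whenever $\xi_L$ is tight. These two properties lie on a common scale. The \emph{depth} $d(L)$, introduced by Baker and Onaran \cite{BO}, is the least number of points in which an overtwisted disk meets $L$. We set $d(L)=\infty$ if $\xi_L$ is tight. Ito and Kawamuro identified the first step of this scale.

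\begin{theorem}[{\cite[Section 3]{IK}}]\label{thm:IK}
We always have $d(L)\geq1$, and $\phi$ is right-veering if and only if $d(L)\geq 2$.
\end{theorem}

For connected bindings this first step is visible in knot Floer homology. He, Hubbard and Truong found a criterion in terms of the concordance invariant $\Upsilon$ of \cite{OSS,ACS}.

\begin{theorem}[{\cite{HHT}}]\label{thm:HHT}
Let $K$ be a fibered knot of genus $g$ in a rational homology sphere. If $\Upsilon_{K,\s}$ has slope $-g$ somewhere in $[0,1)$, then the monodromy of $K$ is right-veering.
\end{theorem}

The converse is false \cite{HHT}. A complete criterion uses the invariant $b(K)\in\{1,2,\dots,\infty\}$ of Baldwin and Vela-Vick. This is the order of the bottommost knot Floer class $\cc$ under multiplication by a formal variable $V$ (see Section~\ref{sec:HF}). The ``if'' direction below is due to Baldwin and Vela-Vick, and the converse to Baldwin, Ni and Sivek.

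\begin{theorem}[{\cite{BVV,BNS}}]\label{thm:BNS}
The monodromy of a fibered knot $K\subset Y$ is right-veering if and only if $b(K)>1$, that is, $V\cc\neq0$.
\end{theorem}

Truong \cite{Tr} recently strengthened Theorem~\ref{thm:HHT} by showing that slope $-g$ at some $t<\frac{2}{n+1}$ forces $b(K)>n$. Our first theorem gives the geometric meaning of the parameter $t$. It holds for any number of binding components and any three-manifold, and its thresholds are optimal. Write $G=g(S)+\ell-1$. The functions $\Upsilon_{L,\eta}$, indexed by Floer classes $\eta$, are defined in Section~\ref{sec:upsilon}. They include the functions $\Upsilon_{K,\s}$ above.

\begin{theorem}\label{thm:main}
Let $L$ be a fibered link in a closed, connected, oriented three-manifold. If $\Upsilon'_{L,\eta}(t)=-G$ for some $\eta$ and some $t\in[0,1)$, then
\[ d(L)\geq \lfloor 2/t\rfloor. \]
For every $t\in(0,1)$ with $2/t\notin\Z$, there is a fibered knot in $S^3$ satisfying the hypothesis for which equality holds.
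\end{theorem}

For $t=0$ the conclusion means that $\xi_L$ is tight. In view of Theorem~\ref{thm:IK}, Theorem~\ref{thm:HHT} is the weaker conclusion $d\geq2$ for knots in rational homology spheres. The proof combines Truong's estimate, for which we give a short argument valid in any three-manifold, with the inequality $b\leq d$. We deduce this inequality from \cite{BO,VV}. It answers a question of Baldwin and Vela-Vick (Corollary~\ref{cor:BVV}).

Our second theorem, which takes most of the work, removes the connectedness hypothesis from Theorem~\ref{thm:BNS}. A monodromy may be right-veering at some boundary components and not at others. The link Floer complex has one variable $V_i$ for each component $L_i$, and it determines exactly which components these are.

\begin{theorem}\label{thm:detect}
Let $L$ be a fibered link in a closed, connected, oriented three-manifold. For each $i$, the monodromy of $L$ is right-veering at $L_i$ if and only if $V_i\cc\neq0$.
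\end{theorem}

That an arc sent to the left kills $V_i\cc$ is the argument of \cite{HKM09,BVV}. See \cite{BH} for related results on fibered links. When $\phi$ is right-veering at every component, we deduce the converse from Theorem~\ref{thm:BNS} by passing to the knotification. Otherwise the knotification has $b=1$ and gives no information. To handle this case we construct Heegaard diagrams in which the next-to-bottom part of the complex splits according to Nielsen classes of the monodromy. We then show that the summand containing $V_i\cc$ is unchanged by twisting about the components at which $\phi$ is not right-veering. The splitting is modeled on the corresponding one in symplectic Floer homology \cite{CC}.

In Section~\ref{sec:examples} we show that the $(p,1)$-cable of the left-handed trefoil has $b=d=p$. Consequences and a remaining question appear in Section~\ref{sec:applications}.

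\section{Background on the link Floer complex}\label{sec:HF}

We work over $\F=\Z/2\Z$ and refer to \cite{OS04,OS08,Zem} for the constructions in this section. Let $\HH=(\Sigma,\boldsymbol\beta,\boldsymbol\alpha,\ww,\zz)$ be a multi-pointed Heegaard diagram for $L\subset -Y$. We allow several pairs of basepoints on each component. We call a domain \emph{allowed} if it is nonnegative and has multiplicity zero at every point of $\ww$. We require $\HH$ to be \emph{admissible}, meaning that the only allowed periodic domain is zero. There are then finitely many allowed domains between generators.

Let $\C(\HH)$ be the free module over $\F[V_z:z\in\zz]$ on the generators of $\HH$, with differential
\[
\partial\xx=\sum_{\yy}\ \sum_{\substack{D\in\pi_2(\xx,\yy)\text{ allowed}\\ \mu(D)=1}}\#\widehat{\mathcal M}(D)\prod_{z\in\zz}V_z^{n_z(D)}\cdot\yy .
\]
All variables $V_z$ with $z\in L_i$ induce the same map $V_i$ on homology. The resulting $\F[V_1,\dots,V_\ell]$-module $H(L)$ is an invariant of $L$, unchanged by reversing the orientation of all components at once. The fiber $S$ defines an Alexander grading, which is preserved by $\partial$ and raised by one by each $V_z$. The lowest nonzero summand of $H(L)$ is one-dimensional, as will be visible in Section~\ref{sec:diagrams}. We denote its generator by $\cc$.

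Let $K$ be a fibered knot of genus $g$ and $\HH$ a doubly pointed diagram. The part of $\C(\HH)$ in Alexander grading $k$ is the filtration level $\mathcal F_k\subset\widehat{CF}(-Y)$, and $V$ is the inclusion $\mathcal F_k\subset\mathcal F_{k+1}$. The invariant of \cite{BVV} is therefore
\[ b(K)=\inf\{n: V^n\cc=0\}. \]
Exchanging $w$ and $z$ identifies $H(K)$ with $HFK^-(-Y,K)$. This takes $V$ to $U$, and $\cc$ to the nonzero class in the top Alexander grading $g$.

We use the cylindrical formulation \cite{Lip}, in which $\partial$ counts curves in $\Sigma\times[0,1]\times\R$ that are branched covers of the strip $[0,1]\times\R$. Apart from its trivial strips, such a curve projects into the support of its domain. In particular, if the domain vanishes near all but one of the coordinates of $\xx$, then the curve consists of trivial strips and a single bigon.

\section{The Upsilon invariant for fibered links in closed three-manifolds}\label{sec:upsilon}

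Let $K\subset Y$ be a null-homologous knot and $\s$ a torsion spin$^c$ structure. The complex $C=CFK^\infty(Y,K,\s)$ is generated by triples $[\xx,i,j]$ with $j-i=A(\xx)$. Put
\[ f_t(i,j)=i+\tfrac t2(j-i), \]
and let $F_t(\theta)$ be the largest value of $f_t$ on the terms of a chain $\theta$.

\begin{definition}
For a nonzero homogeneous class $\eta\in HF^\infty(Y,\s)$ and $t\in[0,2]$, let
\[ \Upsilon_{K,\eta}(t)=-2\min\{F_t(\theta):\theta\text{ is a homogeneous cycle representing }\eta\}. \]
\end{definition}

If $Y$ is a rational homology sphere and $\eta$ lies in the grading given by the correction term, this is the function $\Upsilon_{K,\s}$ of \cite{OSS,Liv,ACS}. Indexing by Floer classes follows the treatment of $\tau$ in \cite{HR}. There are finitely many cycles in each grading. Hence $\Upsilon_{K,\eta}$ is piecewise linear, and each piece has the form $-2f_t(i,j)$ with $(i,j)\in\Z^2$. Writing $\Upsilon'(t)$ presupposes that the derivative exists, from the right if $t=0$.

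For a fibered link $L$, attach $\ell-1$ one-handles to $S$ so that the boundary becomes connected, and extend $\phi$ by the identity. The binding of the new open book is the \emph{knotification} $\kappa(L)\subset Y\#^{\ell-1}(S^1\times S^2)$, a fibered knot of genus $G$. Following the approach to links in \cite{OS04}, we define $\Upsilon_{L,\eta}=\Upsilon_{\kappa(L),\eta}$.

For rational homology spheres the next proposition is \cite[Theorem 1.1]{Tr}.

\begin{proposition}\label{prop:upsilon}
If $K\subset Y$ is a fibered knot of genus $g$ and $\Upsilon'_{K,\eta}(t)=-g$ for some $t\in(0,1)$, then $b(K)\geq\lfloor 2/t\rfloor$.
\end{proposition}

\begin{proof}
Put $n=\lfloor2/t\rfloor-1$. Take $C$ to be reduced, so that $|j-i|\leq g$ for all generators and no arrow preserves both $i$ and $j$. Choose an irrational $s<t$ in the same linear piece as $t$, and a cycle $\theta$ representing $\eta$ that minimizes $F_s$. Since $f_s$ is injective on $\Z^2$, the value $F_s(\theta)$ is attained only at the lattice point defining this linear piece. That point has $j-i=g$. After multiplying $\theta$ by a power of $U$, it is $(0,g)$.

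A term of $\theta$ with $i\geq1$ has $f_s(i,j)<f_s(0,g)$, and so
\[ j<g-(2/s-1)\,i<g-n. \]
The image of $\theta$ in the quotient complex $C\{i\geq0,\ j\geq g-n\}$ is thus a cycle in the subcomplex $C\{i=0,\ j\geq g-n\}$, with nonzero component at $(0,g)$. Hence the projection
\[ C\{i=0,\ j\geq g-n\}\longrightarrow C\{i=0,\ j=g\} \]
is nonzero on homology. Its dual is a spin$^c$ summand of the inclusion $\mathcal F_{-g}\subset\mathcal F_{n-g}$ in $\widehat{CF}(-Y)$. Therefore $V^n\cc\neq0$.
\end{proof}

\section{Fibered Links}

\subsection{Right-veering diffeomorphisms}

We identify $L_i$ with a component of $\partial S$, and write $T_i$ for the positive Dehn twist about a parallel curve. The map $\phi$ is \emph{right-veering at $L_i$} if, for every properly embedded arc $\sigma$ starting on $L_i$, either $\phi(\sigma)$ is isotopic to $\sigma$ rel endpoints, or it starts to the right of $\sigma$ once the two arcs are in minimal position. It is \emph{right-veering} if this holds for all $i$. We use the following facts from \cite[Section 2]{HKM07} and \cite{KR}.

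\begin{enumerate}
\item[(R1)] The maps that are right-veering at $L_i$ form a monoid containing all positive Dehn twists. For any $\phi$, this monoid contains $T_i^N\phi$ when $N$ is large.
\item[(R2)] A right-veering map remains right-veering when it is extended by the identity over one-handles.
\item[(R3)] Suppose $\chi(S)<0$. Compactify the universal cover $\widetilde S$ to a disk, using a hyperbolic metric with geodesic boundary. Let $\Phi$ be the lift of $\phi$ fixing a lift $\widetilde L_i$ of $L_i$ pointwise. Then $\phi$ is right-veering at $L_i$ if and only if $\Phi$ moves every point of the complementary arc of the boundary circle weakly backward, with respect to the boundary orientation.
\end{enumerate}

\begin{lemma}\label{lem:lines}
Suppose that $\phi$ is right-veering at $L_1$, and that a lift $\Phi$ fixes $\widetilde L_1$ pointwise and preserves a lift $\widetilde L_j$ of $L_j$, where $j\neq1$. Then $\phi$ is right-veering at $L_j$.
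\end{lemma}

\begin{proof}
This is clear for an annulus, so assume $\chi(S)<0$. Let $I$ be the arc of the boundary circle complementary to $\widetilde L_j$. Let $\gamma$ be the deck transformation translating $\widetilde L_j$ forward by one period. It is hyperbolic with axis $\widetilde L_j$, so it moves the points of $I$ backward.

By (R3), $\Phi$ moves the points of both $I$ and $\widetilde L_j$ weakly backward. In particular it agrees on $\widetilde L_j$ with $\gamma^{-k}$ for some $k\geq0$. The lift $\gamma^k\Phi$ then fixes $\widetilde L_j$ pointwise and moves the points of $I$ weakly backward. Now apply (R3) again.
\end{proof}

\subsection{The depth of the binding}

As in \cite{BO}, an overtwisted disk is an embedded disk with Legendrian boundary and $tb=0$, and we count its transverse intersections with a link. Perturbing the interior of such a disk gives another one. Let $\mathfrak L(\Lambda)\in HFK^-(-Y,\Lambda)$ be the invariant of a null-homologous Legendrian knot defined in \cite{LOSS}. We need three known results.

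\begin{enumerate}
\item[(D1)] If $\Lambda$ is a Legendrian approximation of the binding $K$ of a genus $g$ open book with connected binding, then $\mathfrak L(\Lambda)\neq0$ \cite{VV}. Its Alexander grading is $\frac12(sl(K)+1)=g$ \cite{OSt}.
\item[(D2)] If $\Lambda$ meets an overtwisted disk in $n$ points, then $U^n\mathfrak L(\Lambda)=0$ \cite{BO}.
\item[(D3)] If $\xi_L$ is overtwisted, then $d(L)$ is the least number of negative elliptic points in the open book foliation of a transverse overtwisted disk \cite[Theorem 3.3]{IK}. Such disks are defined by conditions on their open book foliations, and they exist exactly when $\xi_L$ is overtwisted.
\end{enumerate}

\begin{proposition}\label{prop:depth}
Every fibered link satisfies $b(\kappa(L))\leq d(\kappa(L))\leq d(L)$.
\end{proposition}

\begin{proof}
Suppose $K=\kappa(L)$ meets an overtwisted disk $\Delta$ in $n$ points. After a perturbation near these points, $\Delta$ meets a thin standard neighborhood $S^1\times D^2$ of $K$ in $n$ disks of the form $\{\mathrm{pt}\}\times D^2$. A Legendrian approximation $\Lambda$ lying on a concentric torus meets each of them once. By (D1), $\mathfrak L(\Lambda)$ corresponds to $\cc$. So $V^n\cc=0$ by (D2), which proves the first inequality.

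For the second we may assume that $\xi_L$ is overtwisted. Take a transverse overtwisted disk with $d(L)$ negative elliptic points. Attaching one-handles to the page alters the open book only inside small balls centered on $L$, and these can be chosen to miss the disk. The disk therefore persists with the same open book foliation, and (D3) applies.
\end{proof}

\subsection{Link Floer homology of fibered links}\label{sec:diagrams}

Assume that $S$ is not a disk. We use Heegaard diagrams built from dual systems of arcs, in the spirit of \cite{OS05,LOT13}, with the orientation conventions of \cite{HKM09}.

A \emph{marking} of $S$ is a pair of finite sets $\ww,\zz\subset\partial S$ that meet every boundary component and alternate along it. In the boundary orientation, an interval from a point of $\ww$ to the next point of $\zz$ is an \emph{$\alpha$-interval}. The remaining intervals are \emph{$\beta$-intervals}. An \emph{arc system} is a collection of disjoint properly embedded arcs $a_e$, with endpoints in $\alpha$-intervals, that cuts $S$ into disks each containing exactly one $\beta$-interval. Every marked surface has one. The \emph{dual arc} $b_e$ joins the $\beta$-intervals of the disks on the two sides of $a_e$. It crosses $a_e$ at a single point $c_e$ and misses all the other arcs of both families.

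The two families cut $S$ into triangles and hexagons. Traveling along an $\alpha$-interval that contains $m$ endpoints, we pass a \emph{$w$-triangle}, then $m-1$ hexagons, then a \emph{$z$-triangle}. Every region occurs exactly once in this way. A hexagon between endpoints of $a_e$ and $a_f$ has corners at $c_e$ and $c_f$. It meets $\partial S$ in an \emph{$\alpha$-segment} joining $a_e$ to $a_f$ and a \emph{$\beta$-segment} joining $b_e$ to $b_f$.

Write $Y$ as a quotient of $S\times[0,1]$, with $(x,1)\sim(\phi(x),0)$. Let $\Sigma=S^+\cup S^-$, where $S^+=S\times\{\frac12\}$ and $S^-=-S\times\{0\}$. Put
\[ \alpha_e=a_e\cup a_e,\qquad \beta_e=b_e\cup\phi(b_e), \]
with the first arc of each pair in $S^+$. The $\beta$-intervals miss $\boldsymbol\alpha$ and the $\alpha$-intervals miss $\boldsymbol\beta$, so $(\Sigma,\boldsymbol\beta,\boldsymbol\alpha,\ww,\zz)$ is a diagram for $L\subset-Y$. We allow isotopies of either family in the interior of $S^-$.

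The \emph{level} of a generator is the number of its coordinates in $S^-$. The difference in Alexander grading between two generators is the intersection number of the page $S\times\{\frac14\}$ with the usual one-cycle joining them, and this is the difference of their levels (compare \cite{BVV}). The only generator of level zero is $\{c_e\}$, which therefore represents $\cc$. A generator of level one is obtained from $\cc$ by replacing one $c_e$ with a point $x\in\alpha_e\cap\beta_e\cap S^-$. We call $e$ its \emph{label}.

Let $D$ be a domain from $\xx$ to $\yy$. For an endpoint $p$ of an arc $a_e$, the \emph{jump} $\delta(p)$ is the multiplicity of $D$ just after $p$ on $\partial S$ minus the multiplicity just before $p$. If $p,p'$ are the endpoints of $a_e$, the corner relation at $c_e$ reads
\begin{equation}\label{eq:corner}
\delta(p)+\delta(p')=[c_e\in\yy]-[c_e\in\xx],
\end{equation}
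where a bracket is $1$ if its condition holds and $0$ otherwise. The sign is that of \cite{HKM09}, where disks enter $c_e$ through the regions following $p$ and $p'$. If $D$ is allowed, its multiplicities on $S^+$ are the partial sums of the jumps along the $\alpha$-intervals. Summing \eqref{eq:corner} over $e$ then shows that $n_{\zz}(D)$ is the level of $\xx$ minus that of $\yy$.

Call $\alpha_e$ \emph{anchored} if each of its two sides borders, somewhere, a region containing a point of $\ww$. Each side of $a_e$ faces a disk containing such a point. We can therefore anchor any of the $\alpha$-curves by pushing fingers through these disks in $S^-$ until they are close to $\ww$.

\begin{lemma}\label{lem:anchor}
Let $D$ be an allowed domain from $\xx$ to $\yy$, and let $\alpha_e$ be anchored. If $\xx$ and $\yy$ have the same coordinate on $\alpha_e$, then $\partial D$ has no part on $\alpha_e$. Otherwise its part on $\alpha_e$ is an embedded arc joining the two coordinates.
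\end{lemma}

\begin{proof}
The multiplicity of $\partial D$ along $\alpha_e$ is the difference of the multiplicities of $D$ on the two sides. By hypothesis it is nonnegative somewhere and nonpositive somewhere. In the first case it is constant. In the second it takes two consecutive integer values, one on each arc between the coordinates. Either way it takes the value zero.
\end{proof}

A periodic domain with no $\alpha$-boundary is a combination of components of $\Sigma\setminus\boldsymbol\beta$, each of which meets $\ww$. So a diagram in which all $\alpha$-curves are anchored is admissible.

\begin{proposition}[cf. \cite{HKM09,BVV}]\label{prop:left}
If $\phi$ is not right-veering at $L_i$, then $V_i\cc=0$.
\end{proposition}

\begin{proof}
Let $a_0$ be an arc sent strictly to the left at an endpoint $p\in L_i$. Let $b_0$ be a push-off, with endpoints moved slightly forward, that crosses $a_0$ once at $c_0$. Choose a marking so that near each end we see, in order, a point of $\ww$, the end of $a_0$, a point of $\zz$, and the end of $b_0$.

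Cutting along $a_0\cup b_0$ and discarding the two thin triangles leaves a marked surface, in which the two copies of $c_0$ serve as points of $\zz$. An arc system for this surface extends $a_0$ to an arc system for $S$ with $b_0$ dual to $a_0$. Both endpoints of $a_0$ are the last in their $\alpha$-intervals. Anchor every $\alpha_f$ with $f\neq0$.

In $S^-$, make $a_0$ and $\phi(a_0)$ geodesic for a hyperbolic or flat metric, and obtain $\phi(b_0)$ by sliding the endpoints of $\phi(a_0)$ forward. This creates a point $x\in\alpha_0\cap\beta_0$ near $p$. The lifts of $a_0$ and $\phi(b_0)$ through a lift of $x$ meet nowhere else. Let $\xx$ be the corresponding generator of level one.

Let $D$ be an allowed domain from $\xx$ to $\yy$. Suppose that $\yy$ has level one and label $f\neq0$. By Lemma~\ref{lem:anchor} and \eqref{eq:corner}, there is a jump $-1$ at an end of $a_f$, and the only other nonzero jumps are at ends of $a_0$. Those come last in their intervals, so $D$ has a negative multiplicity, a contradiction. Hence jumps occur only at the ends of $a_0$, and $D\cap S^+$ is supported in the two thin $z$-triangles. The same holds for an allowed periodic domain. Such a domain also has $n_{\zz}=0$, so it has no $\alpha$-boundary and vanishes. Thus the diagram is admissible.

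It follows that $\partial\xx$ counts bigons between $\alpha_0$ and $\beta_0$ starting at $x$. None lies in $S^-$, because the two lifts meet only once. None covers the thin triangle at the far end of $a_0$, because it would give a homotopy from $\phi(a_0)$ to $a_0$ rel endpoints. What remains is the embedded bigon from $x$ to $c_0$ that covers the basepoint $z$ next to $p$. So $\partial\xx=V_z\cc$.
\end{proof}

\begin{proposition}\label{prop:global}
If $\phi$ is right-veering at every component, then $V_i\cc\neq0$ for all $i$.
\end{proposition}

\begin{proof}
Take an admissible diagram as above. Attach a one-handle to $S$ at two points $w_1,w_2\in\ww$ on different boundary components, and replace these two basepoints by the midpoints of the sides of the handle. The two diagonals of the handle are a new dual pair $a_0,b_0$, meeting at a point $c_0$. This gives a diagram for the open book in which $\phi$ is extended by the identity.

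The regions preceding the endpoints of $a_0$ are $w$-triangles. So an allowed domain $D$ from $\xx\cup\{c_0\}$ to $\yy$ has nonnegative jumps at both endpoints. By \eqref{eq:corner}, both jumps vanish and $c_0\in\yy$. Thus $D$ vanishes on the four regions at $c_0$. These cover the double of the handle, and they include the regions that contained $w_1$ and $w_2$. Hence $D$ is an allowed domain of the original diagram. It follows that the new diagram is admissible and that $\xx\mapsto\xx\cup\{c_0\}$ is a chain map.

After $\ell-1$ such steps we have a map $H(L)\to H(\kappa(L))$ taking $V_i\cc$ to $V\cc$. The latter is nonzero by (R2) and Theorem~\ref{thm:BNS}.
\end{proof}

\subsection{Nielsen classes}\label{sec:nielsen}

We now choose the diagram more carefully. Begin with disjoint arcs cutting $S$ into a single disk. Their endpoints divide $\partial S$ into segments, and we place three $\beta$-intervals in each segment. Let $J_0$ be the middle one in some segment of $L_1$. For every other $\beta$-interval $J$, add an arc $a_J$ cutting off a disk that contains $J$. The result is an arc system with the following properties.

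\begin{enumerate}
\item[(S1)] Each $\alpha$-interval contains at most three endpoints, and they belong to distinct arcs. The $\alpha$-interval preceding $J_0$ contains only one.
\item[(S2)] Each $J\neq J_0$ contains just one endpoint of a dual arc, namely of $b_J$. A $z$-triangle lies on one side of this endpoint and a $w$-triangle on the other. All remaining endpoints of dual arcs lie on $J_0$.
\end{enumerate}

For each $J\neq J_0$, push a finger of $\beta_J$ in $S^-$ backward along the preceding $\alpha$-interval, until it is close to the initial point of that interval. Next, anchor the $\alpha$-curves. The inner side of $\alpha_J$ already borders a $w$-triangle, so we only need fingers running toward the basepoint at the end of $J_0$. We obtain one more property.

\begin{enumerate}
\item[(S3)] Every $\alpha$-curve is anchored. For $J\neq J_0$, the side of $\beta_J$ that faces the $z$-triangle of (S2) also borders a region containing a point of $\ww$.
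\end{enumerate}

We call a diagram \emph{standard} if it is built from this arc system and satisfies (S3).

\begin{lemma}\label{lem:domains}
In a standard diagram, let $D$ be an allowed domain from a generator of level one and label $e$ to a generator $\yy$. Then one of the following holds.
\begin{enumerate}
\item $\yy$ has level one and label $e$, and $D$ vanishes on $S^+$.
\item $\yy=\cc$, and $D\cap S^+$ is a single $z$-triangle with corner $c_e$.
\item $\yy$ has level one and label $f\neq e$, and $D\cap S^+$ is the sum of the one or two hexagons between an endpoint of $a_e$ and a later endpoint of $a_f$ on one $\alpha$-interval.
\end{enumerate}
\end{lemma}

\begin{proof}
The level of $\yy$ is at most one. We read off the jumps from Lemma~\ref{lem:anchor} and \eqref{eq:corner}.

If $\yy$ has label $e$, then either all jumps vanish, or the only nonzero ones are $+1$ and $-1$ at the two ends of $a_e$. These ends lie on different $\alpha$-intervals by (S1), so the second alternative would give a negative multiplicity. This gives (1).

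If $\yy$ has label $f\neq e$, the only nonzero jumps are $+1$ at an end of $a_e$ and $-1$ at an end of $a_f$. By nonnegativity the first precedes the second on the same $\alpha$-interval. With (S1) this gives (3).

If $\yy=\cc$, the only nonzero jump is $+1$ at an end $p$ of $a_e$. So $D\cap S^+$ consists of all the regions after $p$ along its $\alpha$-interval. Let $J$ be the next $\beta$-interval. If $J=J_0$, then (2) follows from (S1). Otherwise, by (S2), the multiplicity of $D$ drops from $1$ to $0$ as we cross $\beta_J$ from the $z$-triangle. If $e\neq J$, then $D$ has no corner on $\beta_J$, so the multiplicity drops by one across all of $\beta_J$. By (S3) it would then be negative somewhere. Hence $e=J$, and by (S1) the point $p$ is the last endpoint in its interval. This gives (2).
\end{proof}

Let $\C_1\subset\C(\HH)$ be the subcomplex in the next-to-bottom Alexander grading. It has a basis consisting of the generators of level one and the elements $V_z\cc$.

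\begin{definition}
A \emph{Nielsen class} is a lift of $\phi$ to $\widetilde S$, up to conjugation by deck transformations. Let $\N(V_z\cc)$ be the class of a lift fixing a preimage of $z$.

Let $\xx$ be a generator of level one with coordinate $x\in\alpha_e\cap\beta_e\cap S^-$. Choose a preimage of $x$, and let $\tilde a$ and $\tilde\beta$ be the lifts of $a_e$ and $\phi(b_e)$ through it. Here we identify lifts of arcs that are isotopic rel endpoints. Let $\tilde b$ be the lift of $b_e$ dual to $\tilde a$. We define $\N(\xx)$ to be the class of the unique lift $\Phi$ with $\Phi(\tilde b)=\tilde\beta$.
\end{definition}

\begin{proposition}\label{prop:split}
Let $\HH$ be standard. For a generic almost complex structure with a sufficiently long neck along $\partial S\subset\Sigma$, the differential on $\C_1$ preserves $\N$.
\end{proposition}

\begin{proof}
We go through the cases of Lemma~\ref{lem:domains}. Let $\tilde a,\tilde b,\Phi$ be associated with the initial generator $\xx$.

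In case (1), a holomorphic representative consists of trivial strips and a bigon in $S^-$. The bigon lifts to $\widetilde S$, so both of its corners lie on $\tilde a\cap\Phi(\tilde b)$. Hence $\N(\yy)=\N(\xx)$.

In case (2) there is again a single bigon, and removing the $z$-triangle from it leaves a triangle in $S^-$. Lifting this triangle shows that $\tilde a$ and $\Phi(\tilde b)$ have endpoints adjacent to a common preimage $\tilde z$ of $z$. Lifting the $z$-triangle shows that $\tilde b$ has the same endpoint there as $\Phi(\tilde b)$. So $\Phi$ fixes this endpoint, and hence fixes $\tilde z$.

For case (3), recall that there are finitely many allowed domains. It is therefore enough to show that $\N(\xx)=\N(\yy)$ whenever $D$ has holomorphic representatives for a sequence of neck lengths tending to infinity. We apply the compactness argument for neck stretching \cite[Sections 5.4 and 9.1]{LOT18}. No gluing theorem is needed. A subsequence converges to a broken curve, whose part over $S^-$ has domain $D\cap S^-$. Since $D$ misses $\ww\cup\zz$, every asymptotic chord at the neck lies within an $\alpha$-interval or within a $\beta$-interval.

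Consider a component over $S^-$ whose projection to $[0,1]\times\R$ is constant. Its domain is a sum of components of $S^-\setminus\boldsymbol\alpha$ or of $S^-\setminus\boldsymbol\beta$. Each of these meets $\ww$, so the component is constant. In each story of the broken curve, the remaining components over $S^-$ form a proper branched cover of the strip. Its degree is the number of coordinates of $\xx$ in $S^-$, which is one. So each story is a single strip.

Concatenating these strips and filling in the chords gives a map of a bigon into $S$, with corners at the $S^-$ coordinates $x$ and $y$ of $\xx$ and $\yy$. One side runs along the arcs $a_k$ and traverses each $\alpha$-segment of the hexagons of $D$ exactly once. The other runs along the arcs $\phi(b_k)$ and traverses each of their $\beta$-segments exactly once. Neither side traverses any other part of $\partial S$. The two or three arcs $a_k$ that meet these hexagons are distinct by (S1), so this description determines both sides up to homotopy rel endpoints.

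Now lift the union of the hexagons to $\widetilde S$, starting at $\tilde a\cap\tilde b$. It ends at a dual pair of lifts $\tilde a'$, $\tilde b'$ of $a_f$, $b_f$. Lift the bigon as well. Its first side leads from $\tilde a$ to $\tilde a'$. Since $\phi$ fixes $\partial S$, its second side leads from $\Phi(\tilde b)$ to $\Phi(\tilde b')$. So $y$ lifts to a point of $\tilde a'\cap\Phi(\tilde b')$, and $\N(\yy)=\N(\xx)$.
\end{proof}

\section{Main Theorems}

We now restate and prove the two theorems of the Introduction.

\begin{mainthm}
If $\Upsilon'_{L,\eta}(t)=-G$ for some $t\in[0,1)$, then $d(L)\geq\lfloor2/t\rfloor$. For every $t\in(0,1)$ with $2/t\notin\Z$, equality is attained by a fibered knot in $S^3$.
\end{mainthm}

\begin{proof}
For $t>0$, Propositions~\ref{prop:upsilon} and~\ref{prop:depth} give
\[ \lfloor2/t\rfloor\leq b(\kappa(L))\leq d(L). \]
If the hypothesis holds at $0$, it holds for all small $t>0$, so $d(L)=\infty$. Equality is attained by the knot $K_p$ of Example~\ref{ex:cable} with $p=\lfloor2/t\rfloor$.
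\end{proof}

\begin{detectthm}
The monodromy of a fibered link $L$ is right-veering at $L_i$ if and only if $V_i\cc\neq0$.
\end{detectthm}

\begin{proof}
By Theorem~\ref{thm:BNS} we may assume $\ell\geq2$. One direction is Proposition~\ref{prop:left}. For the other, suppose that $\phi$ is right-veering at $L_1$. Let $I$ be the set of $j$ such that $\phi$ is not right-veering at $L_j$. By (R1), for large $N$ the map
\[ \phi'=T\phi,\qquad T=\prod_{j\in I}T_j^N, \]
is right-veering at every component. We will compare the complexes for $\phi$ and $\phi'$.

\smallskip
\emph{The diagrams.} For $j\in I$, choose a collar $A_j\subset S^-$ of $L_j$ on which $\phi$ is the identity. The construction of Section~\ref{sec:nielsen} gives a standard diagram $\HH$ for $\phi$ with two further properties.
\begin{itemize}
\item The $\alpha$-curves meet $A_j$ in radial segments, one for each endpoint on $L_j$.
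\item The $\beta$-curves meet $A_j$ in one arc of $\beta_J$ for each $J\subset L_j$. This arc contains the finger of $\beta_J$, and both of its ends lie in the sector of $A_j$ that contains $J$ and is bounded by the two segments of $\alpha_J$.
\end{itemize}
Indeed, we take each $a_J$ long enough to leave the collar. The anchoring fingers run toward a basepoint on $L_1$, so they can avoid the collars. The second property can be arranged because of (S2).

Represent $T_j^N$ by a map supported in an annulus in $A_j$ that is farther from $L_j$ than the $\beta$-fingers. Applying $T$ to the $\beta$-curves gives a standard diagram $\HH'$ for $\phi'$, which agrees with $\HH$ outside the collars. Choose one almost complex structure for which Proposition~\ref{prop:split} holds in both diagrams.

\smallskip
\emph{The generators.} Let $\widetilde T$ be the lift of $T$ that is the identity away from the preimages of the collars. It commutes with deck transformations and preserves every component of $\partial\widetilde S$. Thus $\Phi\mapsto\widetilde T\Phi$ identifies the Nielsen classes of $\phi$ with those of $\phi'$. Under this identification, a generator of level one lying outside the collars has the same class in both diagrams. So does $V_z\cc$ when $z\in L_k$ and $k\notin I$.

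Call a class \emph{peripheral} if a representative preserves a lift of some $L_j$ with $j\in I$. The identification respects this property. Let $\N_1$ be the class of $V_z\cc$ for $z\in L_1$. By Lemma~\ref{lem:lines} and the definition of $I$, the class $\N_1$ is not peripheral.

On the other hand, $V_z\cc$ has peripheral class if $z\in L_j$ and $j\in I$. The same is true, in either diagram, of a generator of level one with a coordinate $x$ in $A_j$. Such a generator has label $J$ for some $J\subset L_j$. The three arcs $\tilde a$, $\tilde b$ and $\Phi(\tilde b)$ then all end on the lift of $L_j$ whose collar contains the chosen lift of $x$. Since $b_J$ has only one endpoint on $L_j$, the map $\Phi$ preserves that lift.

Consequently the summands of $\C_1(\HH)$ and $\C_1(\HH')$ in the class $\N_1$ have the same basis.

\smallskip
\emph{The differentials.} Let $D$ be an allowed domain, in either diagram, that connects two elements of this basis. Then $D$ has multiplicity zero at every basepoint on $L_j$ for $j\in I$, and it has no corner in $A_j$. By (S2), $\partial D$ has multiplicity zero along each arc $\beta_J\cap A_j$. So $D$ is a domain in both diagrams.

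Inside $A_j$ the multiplicity of $D$ changes only across $\alpha$-curves. It therefore vanishes on the sector containing $J$, and in particular near both ends of the arc $\beta_J\cap A_j$. The boundary of a holomorphic representative lies over the support of $D$, apart from trivial strips, and has its corners outside $A_j$. So it cannot enter this arc. The moduli spaces for $D$ in the two diagrams are thus identical.

\smallskip
The two summands are therefore isomorphic complexes, by an isomorphism preserving $V_z\cc$ for $z\in L_1$. By Proposition~\ref{prop:global}, this element is not a boundary in $\C_1(\HH')$. Hence it is not a boundary in $\C_1(\HH)$, and $V_1\cc\neq0$.
\end{proof}

\section{Examples}\label{sec:examples}

Our first example proves that Theorem~\ref{thm:main} is sharp. These cables were studied by Truong \cite{Tr}, who used the results of Chen and Hom quoted below to find the slope $-g$ in $(0,\frac2p)$ and conclude that $p\leq b<\infty$. We supply the matching upper bound, which shows that the thresholds in \cite[Theorem 1.1]{Tr} are optimal as well.

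\begin{example}\label{ex:cable}
For $p\geq2$, let $K_p$ be the $(p,1)$-cable of the left-handed trefoil $K$. Then $K_p$ is fibered of genus $p$, its Upsilon invariant has slope $-p$ on $(\frac2{p+1},\frac2p)$, and $b(K_p)=d(K_p)=p$.
\end{example}

\begin{proof}
A $(p,1)$-cable of a fibered knot of genus one is fibered of genus $p$. Since $\tau(K)=\varepsilon(K)=-1$, Hom's formula \cite{Hom} gives $\tau(K_p)=p\tau(K)+p-1=-1$. So in a reduced complex, the generator of $HF^\infty(S^3)$ in grading zero is represented by a cycle in $\{i\leq0\}$ whose terms with $i=0$ have $j\leq-1$. Its other terms have $i\leq-1$ and $j-i\leq p$. Hence
\[ \Upsilon_{K_p}(t)\geq\min\{t,\ 2-pt\}. \]
Chen's cabling inequality \cite{Chen} gives $\Upsilon_{K_p}(t)\leq\Upsilon_K(pt)$ on $[0,\frac2p]$, and $\Upsilon_K(pt)=2-pt$ on $[\frac1p,\frac2p]$. Therefore $\Upsilon_{K_p}(t)=2-pt$ on $[\frac2{p+1},\frac2p]$. Propositions~\ref{prop:upsilon} and~\ref{prop:depth} now give $p\leq b(K_p)\leq d(K_p)$.

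For the upper bound we use a local model for positive cables (compare \cite{BEV}). Take coordinates $(s,re^{i\theta})$ near $K$ in which the fibration is $\theta$. The Thurston--Winkelnkemper construction provides a contact form adapted to the open book that equals $(1-r^2/p)\,ds+r^2d\theta$ near $K$. Its Reeb field there is $R=\partial_s+\frac1p\partial_\theta$. Put
\[ h=r^pe^{ip\theta}-\epsilon\rho(r)e^{is}, \]
where $\rho$ is a cutoff function equal to one near $r=0$ and $\epsilon>0$ is small. The zero set of $h$ is a Reeb orbit of knot type $K_p$. Since $dh(R)=ih$, the map $\arg h$ increases along $R$. Extended by $p$ times the original fibration, it defines an open book with binding $K_p$, to which the same contact form is adapted.

The monodromy of $K$ is not right-veering, so by Theorem~\ref{thm:IK} some overtwisted disk meets $K$ once. We may perturb it to agree near $K$ with a disk $\{s=\mathrm{const}\}$. For small $\epsilon$ it then meets $K_p$ in exactly $p$ points.
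\end{proof}

The next example shows that Theorem~\ref{thm:detect} contains information that the invariant $b$ of the knotification does not.

\begin{example}
Let $S$ be a pair of pants and $\phi=T_1T_2^{-1}$, so that $L$ is a connected sum of a positive and a negative Hopf link. The map $\phi$ is right-veering at $L_1$, where its fractional Dehn twist coefficient is $1$. An embedded arc from $L_2$ to $L_3$ is sent to the left at both ends. Thus $V_1\cc\neq0$ and $V_2\cc=V_3\cc=0$, while $b(\kappa(L))=1$.
\end{example}

\section{Applications to Depth and Concordance}\label{sec:applications}

Proposition~\ref{prop:depth} and (D3) give an affirmative answer to \cite[Question 1.19]{BVV}.

\begin{corollary}\label{cor:BVV}
Every transverse overtwisted disk for the open book of a fibered knot $K$ has at least $b(K)$ negative elliptic points.
\end{corollary}

Baker and Onaran \cite{BO} raised the problem of constructing knots of large depth, and Ito and Kawamuro \cite{IK} found bindings of depth at least two. The left-handed trefoil and Example~\ref{ex:cable} give all possible values.

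\begin{corollary}
Every positive integer is the depth of a fibered knot in $S^3$.
\end{corollary}

Since $\Upsilon$ is a concordance invariant, Theorem~\ref{thm:main} also strengthens the concordance obstruction of \cite{HHT}.

\begin{corollary}
If a knot $K\subset S^3$ has $\Upsilon_K'(t)=-g$ for some $t\in[0,1)$, then every fibered knot of genus $g$ concordant to $K$ has depth at least $\lfloor2/t\rfloor$.
\end{corollary}

Finally, one might hope that the inequality $b(K)\leq d(K)$ is always an equality. It is when either side equals one, by Theorems~\ref{thm:IK} and~\ref{thm:BNS}. In general it is not: there are tight contact structures with vanishing contact invariant \cite{Gh}, and a fibered knot supporting one has $b(K)<\infty=d(K)$. No such contact structure exists on $S^3$, and we have not been able to settle this case.

\begin{question}
Is $b(K)=d(K)$ for every fibered knot $K\subset S^3$?
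\end{question}

\end{document}
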